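\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}

\title{The Gasoline Problem below Factor Two,\\ with Few Gaps or Few Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the gasoline problem, $n$ gas stations are to be placed between fixed road
segments so that the tank needed to drive around the track is as small as
possible. Newman, R\"oglin and Seif gave a $2$-approximation. No better ratio is
known, and their linear program cannot certify one.

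We show that, for all fixed $\eps,\delta>0$, a solution of value at most
$(7/4+\eps)\OPT+\Lambda$ can be found in expected polynomial time. Here
$\Lambda$ is the length of the part of the range of station sizes that is
nearly unused, meaning that locally it holds fewer than $n^\delta$ stations. So
the factor $2$ can be beaten unless about a quarter of the range, or more, is
nearly unused. On every instance, a tank of size $(7/4+\eps)\OPT$ suffices if
the amount of fuel may be corrected at $O(n^\delta)$ stations. With
$\tilde O(\sqrt n)$ in place of $n^\delta$, both results become approximation
schemes.

The algorithm rounds a distribution over complete trips around the track. Its
main step shows that two trips can trade their futures with an extra $3/4$ of a
tank, even if only one of them has any freedom to vary its amounts.
\end{abstract}

\section{Introduction}

Consider a warehouse whose withdrawals are known in advance. One delivery
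arrives before each withdrawal. The sizes of the deliveries are given, but we
may choose their order and the initial stock. How small can the warehouse be? In
the language of a puzzle of Lov\'asz~\cite{lovasz}, the withdrawals are the
segments of a circular road, the deliveries are gas stations, and the warehouse
is the tank of a car.

Formally, the input consists of station sizes $x_1\ge\dots\ge x_n>0$ and a
sequence of road lengths $y_1,\dots,y_n>0$ with the same sum. Let
$Y_t=y_1+\dots+y_t$. The \emph{levels} of a sequence $z\in\mathbb R^n$ are its
prefix sums $P_t=z_1+\dots+z_t$, and its \emph{value} is
\[
  \max_{1\le t\le n}(P_t-Y_{t-1})-\min_{1\le t\le n}(P_t-Y_t).
\]
The \emph{gasoline problem} asks for a permutation of the $x_i$ of minimum
value. We denote this minimum by $\OPT$. Note that $\OPT\ge x_1$.

Newman, R\"oglin and Seif~\cite{nrs} introduced the problem and proved that it
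is NP-hard. They also showed how to round a fractional assignment of stations to
positions so that every level increases by between $0$ and $x_1-x_n$. This gives
a solution of value at most $\OPT+(x_1-x_n)\le2\,\OPT$. They asked whether the
guarantee can be improved, and whether there is a PTAS. Both questions are
listed as open in~\cite{nanr}.

\subsection{Our Results}

Cut the range $[x_n,x_1]$ into $\lceil\log^2n\rceil$ \emph{bins} of equal
length. Let $\Lambda(k)$ be the total length of the bins that contain fewer than
$k$ stations. Throughout, $\eps,\delta>0$ are fixed. Hidden constants and the
exponent of the running time may depend on them.

\begin{theorem}\label{thm:main}
A permutation of value at most $(7/4+\eps)\OPT+\Lambda(n^\delta)$ can be found
in expected polynomial time.
\end{theorem}

In particular, if the bins with fewer than $n^\delta$ stations make up a
fraction $\lambda<1/4$ of all bins, then the ratio is $7/4+\lambda+\eps$, which
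is below $2$ for small $\eps$. This condition concerns only $n^\delta\log^2n$ of
the stations. The remaining stations and all the roads are arbitrary.

Our second result has no condition on the sizes. We say that a permutation $\pi$
has value $\eta$ \emph{with $q$ corrections} if the sequence $(x_{\pi(j)}+c_j)_j$
has value $\eta$, for some numbers $c_j$ of absolute value $O(\OPT)$ that sum to
zero and of which at most $q$ are nonzero. That is, the driver may buy or dump
fuel at $q$ stations.

\begin{theorem}\label{thm:corr}
A permutation that has value at most $(7/4+\eps)\OPT$ with $O(n^\delta)$
corrections can be found in expected polynomial time.
\end{theorem}

With roughly $\sqrt n$ in place of $n^\delta$, a much simpler first step
replaces $7/4$ by $1$.

\begin{theorem}\label{thm:ptas}
In expected polynomial time one can find a permutation of value at most
$(1+\eps)\OPT+\Lambda(\sqrt n\log^4n)$, and a permutation that has value at most
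$(1+\eps)\OPT$ with $O(\sqrt n\log^3n)$ corrections.
\end{theorem}

Since $\Lambda(k)\le x_1-x_n$, the first bound is, up to $\eps\OPT$, never worse
than that of~\cite{nrs}. It is an approximation scheme with high probability
when, for example, the sizes are drawn independently and uniformly from an
interval and an adversary then chooses the roads.

We do not obtain a ratio below $2$ on all instances without corrections. That
question remains open for instances with $\Lambda(n^\delta)$ about $\OPT/4$ or
larger.

\paragraph{Example showing that the assignment relaxation is too weak.}
Let the road consist of $pQ$ repetitions of the lengths $(p+1,2)$, followed by
$k$ segments of each length $2,\dots,p$. Take $(p+1)Q$ stations of size $p+1$,
$(p-1)Q$ of size $1$, and $k$ of each size $2,\dots,p$. A fractional assignment
can supply exactly $y_j$ at each position $j$, so it has value $p+1=x_1$.

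Now let $Q>kp+q$, and consider any permutation with $q$ corrections. Some $p$
consecutive repetitions contain only the sizes $1$ and $p+1$ and no correction.
Each of them changes the content of the tank by $-1$ modulo $p$, and the content
before a long segment is at least $p+1$. So the value is at least $2p$. For
suitable $p$ and $k$ we also have $\Lambda=0$. Hence none of our theorems can be
proved against the lower bounds of~\cite{nrs}.

\subsection{Outline of the Algorithm}

We first compute a distribution over trips that respect a nearly optimal tank
and use each station once in expectation (Section~\ref{sec:lp}). A single trip
may use a station many times, so pieces of different trips must be combined. The
difficulty is that two trips may never have the same fuel level.

To connect them, we let each station dispense slightly more or less than its
size. We can afford this only to the extent that few undecided stations have a
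similar size, so one of two trips may have almost no such freedom.
Section~\ref{sec:swap} shows that the freedom of the other trip is enough.
Section~\ref{sec:transform} uses this to produce one sequence whose amounts are
distributed almost like the station sizes. Section~\ref{sec:round} turns that
sequence into a permutation.

\subsection{Related Work}

If the roads may also be permuted and need not alternate with the stations, we
obtain the stock size problem, for which Kellerer, Kotov, Rendl and Woeginger
gave a $3/2$-approximation~\cite{kkrw}. For the gasoline problem, Rajkovi\'c
studied an iterative rounding heuristic, and Lorieau showed that its ratio is
not below $2$. Nikoleit et al.~\cite{nanr} describe these results and give larger
lower bounds for the heuristic in higher dimensions. Rounding assignments under
prefix constraints also arises in flow time scheduling~\cite{brs} and in
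weighted chairman assignment~\cite{lr}.

We use several known ideas. A basic solution of a system with few constraints
leaves few choices fractional~\cite{bf,lst}. Combining this fact with repeated
halving, as in Lemma~\ref{lem:easy}, is known from necklace
splitting~\cite{ag}. Lemma~\ref{lem:merge} is a randomized form of the rounding
in~\cite{nrs}. Its groups are the blocks of that paper, and its induction is the
one that Chan and Li used for the Schur--Horn theorem~\cite{cl}.

\section{A Relaxation by Paths}\label{sec:lp}

We prove the theorems with $O(\eps)$ in place of $\eps$, where the constant is
absolute. We assume that $1/\eps\ge100$ is an integer and that $n$ is large in
terms of $\eps$ and $\delta$.

Let $\alpha^*=\min_t(P_t-Y_t)\in[-\OPT,0]$ for an optimal permutation. Using the
$2$-approximation and trying $O(1/\eps^2)$ possibilities, we may assume that the
input is scaled so that $x_1\le\OPT\in[1-10\eps,1-9\eps]$, and that we know a
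number $\alpha$ with $\alpha^*\in[\alpha+2\eps,\alpha+3\eps]$. Define the
\emph{windows}
\[
  W_0=\{0\},\qquad W_t=[\,Y_t+\alpha,\ Y_{t-1}+\alpha+1-4\eps\,]\quad(1\le t\le n).
\]
Each has length at most $1-4\eps$.

Round each $x_i$ down to a multiple of $\eps/(2n)$ and add $(n-i)\eps/(2n^2)$.
This changes the levels of any permutation by at most $\eps/2$. From now on
$x_i$ denotes the modified size. The sizes are distinct multiples of
$\eps/(2n^2)$ in $[0,1-8\eps]$, and the optimal permutation has $P_t\in W_t$ for
all $t$. Conversely, suppose that the levels of a permutation are at most $a$
below and at most $b$ above their windows. Then
\begin{equation}\label{eq:value}
  \text{its value in the original instance is at most } 1+a+b .
\end{equation}

Form a graph with a node $(t,P)$ for each multiple $P\in W_t$ of $\eps/(2n^2)$,
and an arc with label $i$ from $(t-1,P)$ to $(t,P+x_i)$ whenever both nodes
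exist. Our linear program asks for a unit flow from $(0,0)$ to $(n,\sum_ix_i)$
in which the arcs of each label carry a total flow of one. The optimal
permutation is a feasible solution. We solve the program and decompose the flow.
This gives a distribution $\D_0$ over polynomially many paths. Each path stays
inside the windows, and each station is used once in expectation.

For a vector $z$, let $G_z(k)$ be the sum of its $k$ largest entries, and let
$\varphi_z(\theta)=\sum_j(z_j-\theta)^+$. Then
$G_z(k)=\min_\theta(k\theta+\varphi_z(\theta))$ and
$\varphi_z(\theta)=\max_k(G_z(k)-k\theta)$. This gives the equivalence in the
following definition.

\begin{definition}
A vector $z$ with the same length and the same sum as $x$ is \emph{$V$-close} to
$x$ if $|\varphi_z(\theta)-\varphi_x(\theta)|\le V$ for all $\theta$, or
equivalently, if $|G_z(k)-G_x(k)|\le V$ for all $k$.
\end{definition}

We will use the following standard fact. Suppose that we are given any number of
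finite probability distributions that jointly satisfy $D$ linear equations. In a
basic solution of this system with the same or smaller supports, all but at most
$D$ of the distributions are point masses.

\begin{lemma}\label{lem:easy}
In polynomial time we can find $z\in[-1,2]^n$ that is $O(\sqrt n\log n)$-close
to $x$ and whose levels lie in the windows.
\end{lemma}

\begin{proof}
Cut $[0,1)$ into $m=\lceil\sqrt n\rceil$ equal cells. We maintain a partition of
the positions into intervals, each with its own distribution over the paths of
$\D_0$. For each cell we preserve the expected number and the expected total
size of the stations used from that cell. We start with one interval and $\D_0$.
In each round, we halve every interval of length more than one whose
distribution is not a point mass, and then pass to a basic solution. After
$\lceil\log_2n\rceil$ rounds there are $O(m\log n)$ intervals. At most $2m$ of
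them are undecided, and these are single positions, which we decide arbitrarily.

Let $u_j$ be the size used at position $j$. The function $(\cdot-\theta)^+$ is
affine on all cells but one, so $|\varphi_u-\varphi_x|\le n/m+2m$. Let $P_j$ be
the level at time $j$ of the path chosen for position $j$, and put
$z_j=P_j-P_{j-1}$. Then $z_j=u_j$, except at the first position of an interval,
where $|z_j-u_j|\le1$.
\end{proof}

The next two sections prove the following statement, in which the error is much
smaller and the windows are wider. We fix
\[
  h=3/8,\qquad \sigma=1-2h=1/4 .
\]

\begin{lemma}\label{lem:main}
In polynomial time we can find $z\in[-1,2]^n$ that is
$O(n^{3\delta}\log^2n)$-close to $x$ and whose levels are within distance
$h+\eps$ of the windows.
\end{lemma}

\section{Exchanging Routes}\label{sec:swap}

The algorithm will modify routes in at most $R$ rounds, where $R$ depends only
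on $\delta$. Let $\kappa=\eps/R$. For $0\le r\le R$, let $W_t^r$ be the window
$W_t$ extended by $r\kappa$ on both sides. It has length at most one.

A \emph{route} $A$ on a time interval $[s,t]$ consists of levels
$A_s,\dots,A_t$ and a station for each position $j\in(s,t]$. Stations may
repeat. The \emph{amount} at position $j$ is $A_j-A_{j-1}$, and the station
together with this amount is the \emph{item} at $j$. To \emph{alter} an item is
to change its amount. An amount will always be within $\eps$ of the size of its
station. So all amounts lie in the interval $[-\eps,1-\eps]$, which has length
one.

\begin{definition}
A route is \emph{$r$-valid} if each level $A_t$ is within distance $h$ of
$W_t^r$. It is \emph{$r$-calm} on a time interval if there is a constant $e$
with $A_t-e\in W_t^r$ throughout this interval. Its \emph{$r$-complexity} is the
smallest number of intervals in a partition of its times such that it is
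$r$-calm on each.
\end{definition}

In this section each station has a given \emph{play} in $(0,\kappa]$, which
limits by how much its items may be altered. The play of a route is the sum of
the plays of its items.

\subsection{Swapping Two Routes}

\begin{lemma}\label{lem:swap}
Let $r<R$. Let $A$ and $B$ be $r$-valid and $r$-calm routes on the same
interval, and let $B$ have play at least $200/\kappa$. Then we can find a route
$T$ from the first level of $A$ to the last level of $B$, and a route $T'$ from
the first level of $B$ to the last level of $A$, such that:
\begin{enumerate}
\item[(i)] Together, $T$ and $T'$ use each item of $A$ and each item of $B$
exactly once.
\item[(ii)] Only items of $B$ are altered, each by at most its play. The
alterations sum to zero, and their absolute values sum to at most $10$.
\item[(iii)] $T$ and $T'$ are $(r+1)$-valid and have $(r+1)$-complexity at most
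$10/\kappa$.
\end{enumerate}
\end{lemma}

Note that nothing is assumed about the play of $A$.

\begin{proof}
Let $\bar B$ be a translate of $B$ that lies inside the windows $W^r_t$. The
\emph{offset} of a route at time $t$ is its level minus $\bar B_t$. Let $d_t$ be
the offset of $A$. Then $|d_t|\le1+h$ and $|d_j-d_{j-1}|\le1$. The $r$-valid
levels at time $t$ form an interval that contains $A_t$, $B_t$ and
$\bar B_t\pm h$. The argument uses only that the windows and the range of the
amounts are intervals of length at most one. It is therefore symmetric under
negating all levels, and under reversing time.

While a route uses the items of $B$, its offset is constant. By altering these
items it can \emph{steer}, that is, move its offset monotonically by up to their
total play. Cut the interval into consecutive parts $K_1,\dots,K_9$, on each of
which $B$ has play at least $21/\kappa$. In $K_1$, the route $T$ follows $A$,
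while $T'$ steers from $B$ to offset $0$ and then to any desired offset in
$[-h,h]$. In $K_9$, the route $T'$ follows $A$, while $T$ steers back to $B$ in
the same way. So we may let $T'$ enter $K_2$, and $T$ leave $K_8$, with any
offset in $[-h,h]$. In each of the following cases we assume that the earlier
ones do not apply.

\medskip\noindent
\emph{Case 1: $|d_t|\le h$ at some time $t$ in $K_2,\dots,K_8$.}
Let $T'$ enter with offset $d_t$. The two routes have the same level at time
$t$, and there they exchange their continuations.

\medskip\noindent
\emph{Case 2: $d$ has constant sign, say positive, on one of $K_2,\dots,K_8$.}
Let $k=\lceil2/\kappa\rceil$, and cut this part into $2k+1$ pieces of play at
least $2$. For $0\le i\le k$, let $m_i\in(0,2)$ be the minimum of $d$ on the
central $2i+1$ pieces. For some $i<k$ we have $m_{i+1}\ge m_i-\kappa$. Let $t$
be a time at which $m_i$ is attained. The route $T'$ steers from offset $0$ to
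$d_t$ in the piece just before the central $2i+1$ pieces. The routes exchange
their continuations at $t$. Then $T$ steers to offset $0$ in the piece just
after the central ones. These levels lie between $\bar B$ and $A+\kappa$, so
they are $(r+1)$-valid.

\medskip
From now on $|d|>h$ on $K_2,\dots,K_8$, and each of these parts contains a
\emph{crossing}, that is, a position $j$ where $d$ changes sign. Call a position
$j$ \emph{giant} if $|d_j-d_{j-1}|>2h$. A crossing is giant. It also satisfies
$|d_{j-1}|+|d_j|\le1$, so both of these terms are below $1-h$.

\medskip\noindent
\emph{Case 3: within $K_3,\dots,K_7$ there is an interval without giant
positions on which $d$ varies by at least $\sigma$.}
By symmetry, $d$ is positive on this interval and there are times $s<t$ in it
with $m:=d_t-d_s\ge\sigma$. Choose them with $t-s$ minimal. Then $d\ge d_s$ on
$[s,t]$. Also $m\le2h$: this is clear if $t=s+1$, and otherwise minimality gives
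$m<2\sigma$. Let $u$ minimize $d$ among the times from $t$ up to the next
crossing. Then $h<d_u<1-h$, and so
\[
  e:=d_u-m\in(h-2h,\ 1-h-\sigma)=(-h,h).
\]
Let $T'$ enter with offset $e$. The route $T$ uses the items of $A$ until $s$,
those of $B$ until $t$, those of $A$ until $u$, and those of $B$ afterwards. The
route $T'$ uses the other item at each position. The offsets are as follows.
\[
\begin{array}{c|cccc}
 & \text{until }s & [s,t] & [t,u] & \text{from }u\\ \hline
T  & d & d_s & d-m & e\\
T' & e & e+d-d_s & d_u & d
\end{array}
\]
On $[s,u]$ they all lie between $e$ and $d$, so both routes are valid.

\medskip\noindent
\emph{Case 4: none of the above.}
Here the route that follows $A$ borrows play from $B$.

\begin{claim}\label{claim:shift}
Let $K$ be $K_3$ or $K_7$, let $0<\rho\le\sigma$, and fix a direction, up or
down. We can exchange some items of $A$ in $K$ with items of $B$ in $K$, and
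alter the latter within their play, so that the following holds for some
$s\in[\rho,\max\{2\rho,\sigma\}]$. The amounts along $A$ change only in the
chosen direction, by $s$ in total. The absolute changes of the amounts along $B$
sum to at most $s$. The absolute alterations sum to at most $2s$.
\end{claim}

To prove the claim, we first match the items. At the two ends of a crossing we
have $|d|<5/8$. At the ends of any other giant position, the smaller value of
$|d|$ is below $1+h-2h=5/8$ and the larger is above $3h=9/8$. So each giant
position takes $d$ from one of the four ranges
\[
 [-\tfrac{11}8,-\tfrac98),\quad(-\tfrac58,-\tfrac38),\quad
 (\tfrac38,\tfrac58),\quad(\tfrac98,\tfrac{11}8]
\]
to a neighboring one. Between consecutive giant positions $d$ changes by less
than $\sigma$, so the next one starts in the range where the previous one ended.
Hence the numbers of upward and downward giant positions in $K$ differ by at
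most three.

At a giant position, one amount is within $\sigma$ of the top of
$[-\eps,1-\eps]$ and the other is within $\sigma$ of its bottom. Pair upward with
downward giant positions. Within each pair, match the two large items and match
the two small items. At every position that is not giant, match its two items.
Each match consists of an item of $A$ with amount $a$ and an item of $B$ with
amount $b$ and play $w$, where $|a-b|<\sigma$. At most three positions are left
out, so $|\sum(a-b)|\le2(1+h)+3<6$.

Suppose that the direction is down. Call a match \emph{good} if $a-b\ge-w/2$,
and define its \emph{gain} as $g=\min\{\sigma,a-b+w\}$. To use a good match, we
exchange its two items and alter the item of $B$ to the amount
$a-g\in[b-w,b]$. This lowers one amount along $A$ by $g$. Note that $g\ge w/2$
and $g\ge|a-b|$. The sum of $a-b+w/2$ over all matches is at least
$(21/\kappa-3)/2-6>\sigma$, and the matches that are not good contribute
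negatively. So the gains sum to at least $\sigma$. If one gain is at least
$\rho$, we use only that match. Otherwise we use good matches until the total
gain first reaches $\rho$. The other direction is symmetric. This proves
Claim~\ref{claim:shift}.

Now take a crossing in $K_5$. Let $t^+$ and $t^-$ be its two ends, with
$d_{t^+}>0>d_{t^-}$. Put $\rho^\pm=|d_{t^\pm}|-h>0$, so that
$\rho^++\rho^-\le\sigma$. Let $A-e_A$ be a translate of $A$ inside the windows.
By symmetry, $e_A\ge0$. Lowering $A$ by at most $h+e_A$ keeps it valid. If
$e_A\le h$, so does raising it by at most $h-e_A$.
\begin{itemize}
\item If $2\rho^+\le h+e_A$, choose the direction down, $\rho=\rho^+$ and
$t=t^+$.
\item Otherwise $e_A<2\sigma-h=1/8$. Then $\sigma<h-e_A$, and
$2\rho^-\le2\sigma-2\rho^+<2\sigma-h-e_A<h-e_A$. Choose the direction up,
$\rho=\rho^-$ and $t=t^-$.
\end{itemize}
In both cases, moving $A$ in the chosen direction by at most
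$\max\{2\rho,\sigma\}\le1/2$ keeps it valid. If it is moved by at least $\rho$,
then its offset at time $t$ lies in $[-h,h]$. We describe the routes for the
direction down.

Apply the claim to $K_3$ in the direction down, with total $s_1$, and to $K_7$
in the direction up, with total $s_2$. The route $T$ follows $A$, descends to
$A-s_1$ within $K_3$, and continues along $B$ from time $t$. The route $T'$
follows $B$, steers to offset $d_t-s_2$ in $K_4$, continues along $A-s_2$ from
time $t$, and climbs to $A$ within $K_7$. The exchanges also move the offset of
$T'$ in $K_3$, and that of $T$ in $K_7$, within a range of length at most
$1/2<2h$. By steering in $K_1$ and $K_6$, respectively, we place these ranges
inside $[-h,h]$. So both routes are valid.

\medskip
It remains to check (ii) and the complexity. The alterations sum to zero because
$T$ and $T'$ together have the same first and last levels as $A$ and $B$. Their
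absolute values sum to at most $3$ in each of $K_1$ and $K_9$, and to at most
$4$ elsewhere. Each of $T$ and $T'$ consists of at most four portions. On each
portion it equals $A$ or $\bar B$ plus some function, and the total variation of
these functions is at most $7$. We cut a portion whenever the variation since
the last cut would exceed $\kappa$. This gives at most
$4+7/\kappa\le10/\kappa$ intervals, and the route is $(r+1)$-calm on each.
\end{proof}

\subsection{Making the Two Ends Independent}

We now apply Lemma~\ref{lem:swap} to a distribution. The play may be
concentrated on routes of very small probability, so one such route has to serve
many others. For $C\ge10/\kappa$, define
\[
  g(C)=2C(200/\kappa+1),\qquad L(C)=(g(C)+1)(10/\kappa+1).
\]

\begin{lemma}\label{lem:indep}
Let $r<R$, and let $\D$ be a distribution over $r$-valid routes of
$r$-complexity at most $C$ on an interval. Suppose that the interval consists of
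two parts $J_1$ and $J_2$, each with expected play at least $L(C)$. In
polynomial time we can compute a distribution $\D'$ such that:
\begin{enumerate}
\item[(i)] The first level and the last level are independent, and each is
distributed as in $\D$.
\item[(ii)] For each station, the expected number of its items and their
expected total amount are as in $\D$.
\item[(iii)] All routes are $(r+1)$-valid and have $(r+1)$-complexity at most
$6C$. Each item is an item of a route of $\D$, altered by at most its play.
\end{enumerate}
\end{lemma}

\begin{proof}
We first work on $J_1$. For each route $B$, greedily cut off consecutive
intervals of $J_1$ on which $B$ has play at least $g(C)$. We call them the
\emph{gates} of $B$ and denote their number by $k(B)$. Then
$\E\,k(B)\ge10/\kappa$. For any route $A$, the times of a gate of $B$ can be
partitioned into at most $2C$ intervals on which both routes are calm. On one of
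these, $B$ has play at least $200/\kappa$. So in each of its gates, $B$ can be
swapped with any route.

Let $H=\{B:k(B)\ge1\}$, and let $\D|_H$ be the restriction of $\D$ to $H$, not
normalized. Put
\[
 \lambda=\frac1{\E\,[(k(B)+1)\mathbf 1_H(B)]}\le\frac\kappa{10},\qquad
 \eta=\lambda\,\D|_H,\qquad p=\eta(H),\qquad\gamma=\frac{\D-\eta}{1-p}.
\]
Consider the symmetric measure
$Q=\D\otimes\D-\eta\otimes\gamma-\gamma\otimes\eta$ on pairs of routes. It is
nonnegative, because $\eta\le\lambda\D$ and $\gamma\le2\D$. Both of its
marginals equal $(1-2p)\gamma$. So there is a stationary Markov chain with
distribution $\gamma$ in which two consecutive states have the distribution
$Q/(1-2p)$.

For $B\in H$ and $k=k(B)$, draw $A^1,\dots,A^k$ from this chain, and swap $B$
with $A^i$ in the $i$th gate. This produces $k+1$ routes. Each begins like one
old route, its \emph{source}, and ends like another, its \emph{target}:
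\[
  B\to A^1,\quad A^1\to A^2,\quad\dots,\quad A^{k-1}\to A^k,\quad A^k\to B .
\]
Here $A^i\to A^{i+1}$ follows $B$ between the $i$th and the $(i+1)$st swap. Give
each of these routes the weight $\eta(B)$ times the probability of the draw. The
total weight is $\sum_B\eta(B)(k(B)+1)=1$, so we obtain a distribution
$\mathcal M$. Since $\sum_B\eta(B)(k(B)-1)=1-2p$, the pair of source and target
has the distribution
\[
  \eta\otimes\gamma+Q+\gamma\otimes\eta=\D\otimes\D .
\]
The items of the old routes are used with total weight $\eta+(1-p)\gamma=\D$.
The new routes have complexity at most $3C+20/\kappa\le5C$.

We next cancel the alterations in expectation. Let $a_j(B)$ be the expected
alteration of the $j$th item of $B$, taken over the draw of $A^1,\dots,A^k$. Let
$a_j(B)=0$ if $B\notin H$. The alterations in each gate sum to zero. So the
$a_j(B)$ sum to zero, and their prefix sums lie in $[-10,10]$. Let $B^\circ$ be
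the route $B$ with its $j$th item altered by $-\lambda a_j(B)$ for all $j$. It
has the same first and last level as $B$, and its levels differ from those of
$B$ by at most $10\lambda\le\kappa$. So it is $(r+1)$-valid and has
$(r+1)$-complexity at most $C$. If $B$ is drawn from $\D$, then for each station
the expected alteration in $B^\circ$ is the negative of that in $\mathcal M$.

Carry out the same construction on $J_2$. We define $\D'$ as follows. With
probability $1/2$, draw a route from $\mathcal M$ on $J_1$, and continue it on
$J_2$ by $A^\circ$, where $A$ is its target. Otherwise, draw a route from
$\mathcal M$ on $J_2$, and precede it on $J_1$ by $A^\circ$, where $A$ is its
source. In both cases, the first and the last level are those of two independent
routes from $\D$. On each part, $\D'$ is the equal mixture of $\mathcal M$ and
the distribution of $B^\circ$, which gives (ii).

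A route of $\mathcal M$ is determined by $B$, an index $i$, and at most two
further routes. So $\D'$ has polynomial support and can be computed explicitly.
\end{proof}

\section{Transformation into a Single Route}\label{sec:transform}

In this section we prove Lemma~\ref{lem:main}.

\begin{definition}
A \emph{plan} consists of cut times $0=t_0<\dots<t_m=n$ and, for each
\emph{block} $[t_{i-1},t_i]$, a distribution over routes on it. In each block,
the first and the last level are independent. Adjacent blocks agree on the
distribution of the level at their common cut. A block is \emph{closed} if its
distribution is a point mass, and \emph{open} otherwise.
\end{definition}

A plan defines a random route on $[0,n]$. We draw the levels at the cuts
independently, and then draw the route in each block conditioned on its two
ends. The initial plan has one block with the distribution $\D_0$. Its routes
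are $0$-valid and have $0$-complexity one. Closed blocks will never be changed.

We use the parameters
\[
 F=\lceil n^\delta\rceil\ge4,\quad K=\lceil1/\delta\rceil,\quad
 R=4K(K+1)^2,\quad L=L(6^R\cdot10/\kappa),\quad\ell=1+\lceil\log_2n\rceil,
\]
\[
 c_1=120(K+1)^2L,\qquad M=2c_1\ell F^3/\kappa=O(n^{3\delta}\log n).
\]
A block has \emph{class} $k\in\{0,\dots,K\}$ if its length lies in
$[F^k,F^{k+1})$.

\subsection{The Algorithm}

The algorithm works in phases. For a half-open dyadic interval
$I\subseteq[0,1)$, let $N(I)$ be the expected number of items in open blocks
whose station has its size in $I$, at the start of the phase. Call $I$
\emph{heavy} if $N(I)\,|I|>M$. The parent of a heavy interval is heavy. Heavy
intervals have length more than $1/n$. So their number $H$ is less than $2n$,
and each point lies in at most $\ell$ of them.

Suppose that $H\ge1$. The \emph{cells} of the phase are the maximal dyadic
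intervals that are not heavy. There are $H+1$ of them. A station whose size lies
in the cell $J$ with parent $I$ receives the play
\begin{equation}\label{eq:play}
  \frac{\kappa M}{2N(I)}<\kappa|J| .
\end{equation}
Cells and plays stay fixed during the phase. We use two operations.

\paragraph{\textsc{Sparsify}.}
For each cell and each class, consider the items in blocks of that class whose
station lies in that cell. We preserve their expected number and their expected
total amount. These are $D=2(K+1)(H+1)$ equations. Keep the conditional
distributions inside the blocks fixed. Every block has exactly one cut of even
index, so the equations are linear in the distributions of the levels at these
cuts. Pass to a basic solution. Do the same for the cuts of odd index. Now at
most $2D$ cuts have a random level. Finally, do the same for the distributions of
the blocks both of whose ends are deterministic. The result is a plan with at
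most $5D$ open blocks, and it contains no new routes.

\paragraph{\textsc{Refine}.}
Cut each open block with expected play more than $6L$ into smaller blocks, each
of which has expected play at most $6L$ and consists of two parts with expected
play at least $L$. This can be done greedily, because each position has play at
most one. Restrict the distribution to each new block, and apply
Lemma~\ref{lem:indep}. By part (i) of that lemma, the result is a plan.

\begin{algorithm}[h]
\caption{Transformation}\label{alg}
\begin{algorithmic}[1]
\While{some dyadic interval is heavy}
  \State Compute the cells and the plays, and apply \textsc{Sparsify}.
  \State Repeat $K+1$ times: apply \textsc{Refine}, then \textsc{Sparsify}.
\EndWhile
\State \Return the amounts $z$ of any route on $[0,n]$ in the support of the plan.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

Neither operation increases the expected number of items of a cell in open
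blocks. So the set of heavy intervals can only shrink, cells can only merge, and
$N(I)$ does not increase while $I$ is heavy.

After $r\le R$ calls of \textsc{Refine}, all routes are $r$-valid and have
$r$-complexity at most $6^r\cdot10/\kappa$. By~\eqref{eq:play}, the amount of an
item differs from the size of its station by at most $r\kappa|J|\le\eps|J|$,
where $J$ is the current cell of the station. So the assumptions of
Section~\ref{sec:swap} hold during the first $R$ calls. The next lemma shows that
there are no further calls.

\begin{lemma}\label{lem:phases}
Algorithm~\ref{alg} stops after at most $4K(K+1)$ phases.
\end{lemma}

\begin{proof}
Fix a phase. Let $U_k$ be the expected play of all open blocks of class at least
$k$, with $U_{K+1}=0$. \textsc{Sparsify} does not increase $U_k$. Before a call
of \textsc{Refine} there are at most $5D$ open blocks. One of class $k$ yields at
most $F$ blocks of class $k$, each with expected play at most $6L$. So the new
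value of $U_k$ is at most the old value of $U_{k+1}$ plus $30DFL$. At the end of
the phase we therefore have
\[
  U_0\le30(K+1)DFL\le c_1HF .
\]

Let $N'(I)$ be the value of $N(I)$ at the end of the phase. By~\eqref{eq:play},
every station in a heavy interval $I$ has play at least $\kappa M/(2N(I))$. Hence
\[
  \sum_{I\text{ heavy}}\frac{N'(I)}{N(I)}\le\frac{2\ell}{\kappa M}\,U_0\le\frac H{F^2}.
\]
Say that $I$ \emph{fails} in this phase if $N'(I)>N(I)/F$. At most $H/F$ heavy
intervals fail.

Since $F^K\ge n$, an interval is no longer heavy after $K$ phases in which it
does not fail. So an interval that is still heavy after $2K$ phases has failed in
at least $K$ of them. Thus $2K$ phases reduce the number of heavy intervals from
$H$ to at most $2H/F\le H/\sqrt F$. After $2K+2$ such groups of phases, their
number is at most $2n/F^{K+1}<1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
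The output is $R$-valid, so its levels are within $h+\eps$ of the windows. Its
first and last levels are those of $\D_0$, so its sum is $\sum_ix_i$.

Fix $\theta$. For the initial plan, $\E\,\varphi_z(\theta)=\varphi_x(\theta)$.
Consider a phase, one of its cells $J$, and the items of this cell at positions
that were open when the phase began. Their expected number $N(J)$ and their
expected total amount are preserved. Their amounts stay in the interval $J^*$
that has the same center as $J$ and three times its length. If
$\theta\notin J^*$, then $(\cdot-\theta)^+$ is affine on $J^*$, and their
contribution to $\E\,\varphi_z(\theta)$ does not change. If $\theta\in J^*$, then
their contribution stays between $0$ and $3|J|N(J)\le3M$. The latter happens for
$O(1)$ cells of each length, and there are $O(\log n)$ lengths. So a phase
changes $\E\,\varphi_z(\theta)$ by $O(M\log n)$.

When the loop ends, $[0,1)$ is not heavy, so at most $M$ positions are open. The
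last step therefore changes $\varphi_z(\theta)$ by at most $M$. By
Lemma~\ref{lem:phases}, the output is $O(M\log n)$-close to $x$. The algorithm
performs a constant number of operations, each in time polynomial in the size of
the current plan.
\end{proof}

\section{Rounding}\label{sec:round}

For $x_1\ge\dots\ge x_n$, write $G=G_x$ and $v(S)=\sum_{j\in S}v_j$, and let
\[
 \Pi(x)=\{v\in\mathbb R^n: v([n])=G(n),\ \ v(S)\le G(|S|)\text{ for all }S\}.
\]
By a theorem of Rado~\cite{rado}, this is the convex hull of the permutations of
$x$. So it is the set of images of $x$ under doubly stochastic matrices, and we
can optimize over it.

\subsection{From a Close Sequence to a Fractional Assignment}

\begin{lemma}\label{lem:project}
Let $z$ be $V$-close to $x$, with levels in intervals
$\tilde W_t\supseteq W_t$. In polynomial time we can find $v\in\Pi(x)$ that is
$6V$-close to $x$ and has its levels in the same intervals.
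\end{lemma}

\begin{proof}
For $v\in\Pi(x)$, let $f_t=\sum_{j\le t}(z_j-v_j)$. Among the $v\in\Pi(x)$ with
levels in the intervals $\tilde W_t$, choose one that minimizes $\sum_t|f_t|$.
This linear program is feasible, because the mean of $\D_0$ is a solution. We
regard $f_t$ as a flow from position $t$ to position $t+1$, or in the opposite
direction if it is negative. This flow turns $z$ into $v$.

Call $S$ \emph{tight} if $v(S)=G(|S|)$. The sizes are distinct, so $G$ is
strictly concave. Hence the tight sets form a chain
$\emptyset=S_0\subset\dots\subset S_m=[n]$. Suppose that there is positive flow
from $j$ to its neighbor $j'$. Reducing it slightly raises $v_j$, lowers
$v_{j'}$, and moves one level of $v$ toward that of $z$. By minimality this must
leave $\Pi(x)$, so some tight set contains $j$ but not $j'$. It follows that no
flow enters any $S_i$, and that no flow has both ends in one layer
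$S_i\setminus S_{i-1}$. The flow leaving $S_i$ is $z(S_i)-G(|S_i|)$. Therefore
\begin{equation}\label{eq:flow}
 0\le z(S_i)-G(|S_i|)\le V,\qquad
 \sum_{j\in S_i\setminus S_{i-1}}|z_j-v_j|\le2V .
\end{equation}

Given $\theta$, choose $i$ such that the number of sizes above $\theta$ lies
between $|S_{i-1}|$ and $|S_i|$. For $E\subseteq S_{i-1}$, closeness
and~\eqref{eq:flow} give
\[
 z(S_{i-1}\setminus E)\le G(|S_{i-1}|)-\theta|E|+V\le z(S_{i-1})-\theta|E|+V .
\]
Hence $\sum_{j\in S_{i-1}}(\theta-z_j)^+\le V$. By adding a set $E$ to $S_i$, we
obtain in the same way $\sum_{j\notin S_i}(z_j-\theta)^+\le V$.
Using~\eqref{eq:flow} again, we get
\[
 \varphi_z(\theta)\le\sum_{j\in S_{i-1}}(z_j-\theta)
   +\sum_{j\in S_i\setminus S_{i-1}}(z_j-\theta)^++2V
 \le\varphi_v(\theta)+5V .
\]
So $\varphi_x-6V\le\varphi_v\le\varphi_x$.
\end{proof}

\subsection{From a Fractional Assignment to a Permutation}

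In this subsection, $x$ is any nonincreasing real vector. When $v$ is rounded to
a permutation $\pi$ of $x$, the \emph{errors} are the numbers
$\sum_{j\le t}(x_{\pi(j)}-v_j)$.

\begin{lemma}\label{lem:merge}
Let $v\in\Pi(x)$ and $\omega=x_1-x_n$. In polynomial time we can find a
permutation whose errors lie in $[0,\omega]$. We can also sample a permutation
whose errors lie in $[-\omega,\omega]$ and have expectation zero.
\end{lemma}

\begin{proof}
We fill the positions in order. We keep the indices of $x$ partitioned into
groups of consecutive indices. Group $i$ has exactly one unused entry $a_i$. It
also has a number $u_i$ that lies between its smallest and its largest entry and
does not depend on the random choices. The entries of $v$ at the unfilled
positions form a vector in $\Pi(u)$. At the start, the groups are singletons and
$u=a=x$.

Consider the next position $j$. If only one group is left, we use its entry.
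Otherwise choose $i$ with $u_i\ge v_j\ge u_{i+1}$, and use $a_i$ or $a_{i+1}$.
Merge the two groups, and give the new group the number $u_i+u_{i+1}-v_j$. Let
$u'$ be the new vector of numbers. Let $\bar v$ and $\bar v'$ be the unfilled
part of $v$ before and after this step. For $k<i$ we have
$G_{\bar v'}(k)\le G_{\bar v}(k)\le G_u(k)=G_{u'}(k)$. For $k\ge i$ we have
\[
 G_{\bar v'}(k)\le G_{\bar v}(k+1)-v_j\le G_u(k+1)-v_j=G_{u'}(k).
\]
So $\bar v'\in\Pi(u')$.

At any time the error equals $\sum_i(u_i-a_i)$. It lies in $[-\omega,\omega]$,
because the ranges of the groups do not overlap. If we always use $a_i$, then the
unused entry of each group is its smallest, and the error is nonnegative. For the
second statement, write $v_j=pu_i+(1-p)u_{i+1}$, and use $a_i$ with probability
$p$, independently of the past. This maintains $\E\,a_i=u_i$ for every group.
\end{proof}

If $v$ is close to $x$, then the problem splits into many narrow problems whose
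errors cancel. Call an interval of indices \emph{$V$-spread} if
$\sum_i|x_i-c|>2V$ for every real $c$, where the sum is over this interval.

\begin{definition}
A \emph{$(V,\omega)$-anchor} is an interval $(p^-,p^+]$ of indices whose entries
differ by at most $\omega$ and which is the union of two $V$-spread intervals
$(p^-,p]$ and $(p,p^+]$. For a family of disjoint anchors, remove from
$[x_n,x_1]$ the range of the entries of each anchor. The remaining intervals are
the \emph{gaps} of the family.
\end{definition}

\begin{lemma}\label{lem:local}
There is an absolute constant $c_0>0$ with the following property. Let
$x_1-x_n\le7$, let $v\in\Pi(x)$ be $V$-close to $x$, and let
$\omega\le c_0\eps^3/\log n$. Given disjoint $(V,\omega)$-anchors, let $\Gamma$
be the total length of the gaps that are longer than $\omega/\eps$. In expected
polynomial time we can find a permutation whose errors lie in
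$[-\eps,(1+2\eps)\Gamma+\eps]$.
\end{lemma}

\begin{proof}
For each anchor with middle index $p$, let $\psi_p$ be an affine function with
$\psi_p\ge G_v$ and $\psi_p(p)=G_v(p)$. It exists because $G_v$ is concave. The
function $G-\psi_p$ is concave, is at most $V$, and is nonnegative at $p$. If it
were nonnegative at $p^+$, then its total variation on $[p,p^+]$ would be at most
$2V$. Its increments are $x_i-c$, where $c$ is the slope of $\psi_p$, so this
would contradict that $(p,p^+]$ is spread. The same holds for $p^-$. Hence
$\psi_p>G$ at all indices that are not strictly between $p^-$ and $p^+$.

Let $\tilde G$ be the minimum of $G$ and all $\psi_p$. It is concave, so its
increments form a nonincreasing vector $\tilde x$. We have
$G_v\le\tilde G\le G$. Moreover, $\tilde G=G_v$ at the middle index of each
anchor, and $\tilde G=G$ outside the interiors of the anchors. We round in two
stages, first from $v$ to $\tilde x$ and then from $\tilde x$ to $x$.

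We describe the second stage first. Outside the anchors we have $\tilde x=x$. On
each anchor, $\tilde x$ lies in the polytope $\Pi$ of the corresponding entries
of $x$. So any permutation of $\tilde x$ can be rounded separately for each
anchor, and each of these problems has range at most $\omega$.

For the first stage, sort $v$ and cut it at the middle indices. Each part lies in
the polytope $\Pi$ of the corresponding part of $\tilde x$, so these parts can
also be rounded separately. The range of such a part of $\tilde x$ is at most
$2\omega$ plus the length of one gap. If this gap is longer than $\omega/\eps$,
we use the deterministic rounding of Lemma~\ref{lem:merge}. At any time, the
errors of these parts sum to a number in $[0,(1+2\eps)\Gamma]$.

For all other problems in both stages, we use the randomized rounding
independently. In each stage their ranges are at most $3\omega/\eps$ and sum to
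at most $7$. So the squares of the ranges sum to at most $21\omega/\eps$. By
Hoeffding's inequality, their total error at a given time exceeds $\eps/2$ in
absolute value with probability at most $2\exp(-\eps^3/(168\omega))$. For small
$c_0$ this is at most $1/(4n)$. So with probability at least $1/2$ it happens at
no time in either stage. We repeat until this is the case.
\end{proof}

\subsection{Proofs of the Theorems}

Both Lemma~\ref{lem:easy} and Lemma~\ref{lem:main} give a sequence
$z\in[-1,2]^n$ that is $V$-close to $x$ and whose levels are within some distance
$b$ of the windows. The next lemma finishes the rounding in both cases.

\begin{lemma}\label{lem:finish}
Given such a sequence with $V\ge1$, we can find in expected polynomial time
\begin{enumerate}
\item[(i)] a permutation of value at most $1+2b+\Lambda(k)+O(\eps)$, for any
$k\ge50V\log^2n/\eps$, and
\item[(ii)] a permutation that has value at most $1+2b+O(\eps)$ with
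$O(V\log^2n)$ corrections.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma~\ref{lem:project} gives $v\in\Pi(x)$ that is $6V$-close to $x$, with
levels within $b$ of the windows. If the original sizes have range less than
$\eps$, we apply Lemma~\ref{lem:merge}. Otherwise the bins have length
$\omega_0\ge\eps/(2\log^2n)$. We assign stations to bins by their original sizes,
which differ from the modified ones by at most $\eps/(2n)$.

Call a bin \emph{full} if it contains at least $k$ stations. The stations in a
run of bins that includes three full bins form a $6V$-spread interval. Indeed,
they include $k$ disjoint pairs at distance at least $\omega_0/2$, and
$k\omega_0/2>12V$. Combine the bins into bundles of $1/\eps$ consecutive bins,
where the last bundle may be shorter. Each bundle with at least six full bins
gives a $(6V,\omega)$-anchor for $\omega=2\omega_0/\eps=O(1/\log^2n)$. The other
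bundles have total length at most $\Lambda(k)+O(\eps)$. The length of a gap is at
most $2\omega$ plus the length of the bundles of this second kind that it spans.
So $\Gamma\le\Lambda(k)+O(\eps)$. Now apply Lemma~\ref{lem:local}
and~\eqref{eq:value}.

(ii) We add auxiliary stations that fill all gaps. Let
$\omega=c_0\eps^3/\log(2n)$ and $q=\lceil c_2V/\omega^2\rceil$, for a large
absolute constant $c_2$. If $q>n$, we may correct every station, so assume that
$q\le n$. Let $u$ consist of $q$ equally spaced points from $-3$ to $4$. Let $u'$
be obtained by contracting $u$ toward $1/2$ by the factor $1-4V/q$. Then
$u'\in\Pi(u)$, and
\[
 0\le\varphi_u-\varphi_{u'}\le14V\ \text{ everywhere},\qquad
 \varphi_u-\varphi_{u'}\ge V\ \text{ on }[-1,2].
\]
For the last inequality we may assume by symmetry that $\theta\ge1/2$. Then the
contraction increases no term of $\varphi_u(\theta)$, and each of the at least
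$q/8$ points in $[3,4]$ loses at least $10V/q$.

Outside $[-1,2]$ we have $\varphi_z=\varphi_x$. So the concatenation $(z,u')$
lies in $\Pi(x,u)$ and is $15V$-close to $(x,u)$. Cut $[-3,4]$ into equal
intervals of length between $\omega/2$ and $\omega$. For every $c$, the points of
$u$ in one half of such an interval have total distance $\Omega(q\omega^2)$ from
$c$. So for large $c_2$ each interval gives a $(15V,\omega)$-anchor, and
$\Gamma=0$. Lemma~\ref{lem:local} yields a permutation of $(x,u)$ whose first $n$
levels are within $\eps$ of those of $z$.

At most $q$ of its first $n$ entries come from $u$. Put the unused stations at
these positions, and record the differences as corrections. One more correction,
at position $n$, makes the final level $Y_n\in W_n$, so that the corrections sum
to zero. The bound follows as in~\eqref{eq:value}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:corr} and~\ref{thm:ptas}]
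Recall that $\OPT\ge1-10\eps$. For Theorems~\ref{thm:main} and~\ref{thm:corr},
apply Lemma~\ref{lem:main} with $\delta/4$ in place of $\delta$. Then
$V\log^2n=o(n^\delta)$ and $1+2b=7/4+2\eps$, and Lemma~\ref{lem:finish} gives
both statements. For Theorem~\ref{thm:ptas}, apply Lemma~\ref{lem:easy} instead,
so that $V=O(\sqrt n\log n)$ and $b=0$.
\end{proof}

\section{Conclusions}

We have shown that the factor $2$ for the gasoline problem can be beaten as soon
as a small number of stations is spread over most of the range of sizes, or a
small number of corrections is allowed. The main remaining question is whether
the term $\Lambda$ can be removed from Theorem~\ref{thm:main}.
Sections~\ref{sec:swap} and~\ref{sec:transform} and Lemma~\ref{lem:project} work
for every instance. The loss arises only in Lemma~\ref{lem:local}, where moving
even one station across a wide gap in the sizes can shift the level for a long
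time. It would also be interesting to determine the best constant in
Theorem~\ref{thm:corr}.

\end{document}
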